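\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Necessary and sufficient conditions for the classical Weyl law on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

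\begin{abstract}
Braverman, Dai and Yan gave a sufficient condition for the classical Weyl law for $\Delta+V$ on a complete manifold. We prove the law under a weaker condition, which involves only a lower Ricci bound, the volume of balls, and a capacitary oscillation of $V$, each at most points. We also prove converse theorems. For example, let $n\ge3$, and let $M^n$ have nonnegative Ricci curvature and Euclidean volume growth. Then the Weyl law holds for $\hbar^2\Delta+V$ for every fixed $\hbar>0$ if and only if the oscillation condition holds. On $\R^n$, $n\geq 3$, and under a mild growth condition much weaker than doubling, the same condition characterizes the Weyl law for the single operator $\Delta+V$. An example on $\R^3$ shows that the growth condition cannot be omitted.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold and let $V$ be a potential tending to $+\infty$. Write $\N(\la)$ for the number of eigenvalues of $\Delta+V$ below $\la$, where $\Delta\ge0$. The classical Weyl law is the relation
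\be\label{weyl}
\N(\la)\sim\Phi(\la):=C_n\int_M(\la-V)_+^{n/2}\,dx,\qquad \la\to\infty,
\ee
where $C_n=(2\pi)^{-n}\omega_n$ and $\omega_n$ is the volume of the Euclidean unit ball.

Let $\sigma(\la)$ be the volume of $\{V<\la\}$. On $\R^n$, Rozenblum \cite{Ro} proved \eqref{weyl} under an oscillation condition and the \emph{doubling condition} $\sigma(2\la)\le C\sigma(\la)$; for $n=1$ see also Otelbaev \cite{Ot}. Dai and Yan \cite{DY} treated manifolds of bounded geometry. Braverman, Dai and Yan \cite{BDY} removed the doubling condition. Their criterion requires uniform control of the injectivity radius, of the curvature tensor with two derivatives, and of the oscillation of a continuous $V$. Yan \cite{Ya} then proved \eqref{weyl} on Ricci shrinkers, by showing that such geometric control holds off a set of small relative volume.

The conditions in \cite{Ro,DY,BDY} are sufficient, and their sharpness is shown by examples. A characterization of \eqref{weyl} is asked for in \cite{BDY}. Here we weaken their criterion and prove converses to the result.

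\subsubsection{The criterion and its interpretation}
At energy $\la$, the natural wavelength at $x$ is $(\la-V(x))^{-1/2}$, and the classical density of states is proportional to $(\la-V)_+^{n/2}$. Our criterion says that near a typical point for this density, over any fixed number of wavelengths, $M$ looks Euclidean and $V$ looks constant. It differs from the criterion of \cite{BDY} in three ways.
\begin{itemize}
\item The geometry enters through a lower Ricci bound and the volume of balls.
\item $V$ need not be continuous. Its oscillation is measured by a Neumann eigenvalue, which ignores tall barriers of small capacity.
\item Apart from a Sobolev inequality, the conditions are imposed only at most points.
\end{itemize}

\subsubsection{Sharpness of the criterion}
Let $\N_\hbar$ be the counting function of $\hbar^2\Delta+V$. We say that the \emph{stable Weyl law} holds if
\[
\N_\hbar(\la)\sim\hbar^{-n}\Phi(\la)\quad\text{as }\la\to\infty,\quad\text{for every fixed }\hbar>0 .
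\]
The criterion of \cite{BDY}, like ours, is unchanged when $V$ is multiplied by a positive constant. A sufficient condition with this invariance automatically yields the stable law, so the stable law is the most it can characterize. We obtain such a characterization with no assumption on the growth of $V$. For the single operator $\Delta+V$ we need a mild growth assumption, and we show that without it \eqref{weyl} can hold by accident.

\subsection{Notations and the main results}
Throughout, $M$ is connected, complete and noncompact. The potential $V\ge0$ is Borel and locally bounded, and $V(x)\to\infty$ as $x\to\infty$. We write $|A|$ for the volume of $A$. Constants $C,c>0$ do not depend on $\la$. For large $\la$ put
\[
\Omega_\la=\{V<\la\},\qquad U=U_\la=(\la-V)_+,\qquad d\mu_\la=C_nU^{n/2}dx/\Phi(\la).
\]
Thus $\mu_\la$ is a probability measure, and ``in probability'' refers to $\mu_\la$ as $\la\to\infty$.

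\paragraph{Growth of $V$.} Define $a=a(\la)>0$ by $\Phi(\la+a)=2\Phi(\la)$, and set
\[
w=a+|V-\la|,\qquad \bar w=a+U .
\]
Let $p=n/2$ if $n\ge3$ and $p=2$ if $n\le2$, and let $p'=p/(p-1)$.

\begin{defn}
$(M,g,V)$ is \emph{tame} if there is $S$ such that, for all large $\la$ and all $u\in C_c^\infty(M)$,
\be\label{tame}
\Big(\int|u|^{2p'}\,\bar w^{\frac{p-n/2}{p-1}}\Big)^{1/p'}\le S\int\big(|\nabla u|^2+wu^2\big).
\ee
\end{defn}
For $n\ge3$ the left side is $\|u\|^2_{2n/(n-2)}$. So every $V$ is tame on $\R^n$ and on $\mathbb H^n$ when $n\ge3$. The hypothesis of \cite{BDY} implies tameness in all dimensions (\S\ref{examples}).

In some statements we assume that there are $\alpha(\la)>0$ and $C$ with
\be\label{E}\tag{E}
\limsup_{\la\to\infty}\frac{\Phi(\la+s\alpha(\la))}{\Phi(\la)}\le Ce^s\qquad\text{for every }s\in\R .
\ee
This holds under the doubling condition, with $\alpha=\la$. It also holds, with $\alpha=1/\varphi'$, if $\Phi\asymp e^{\varphi}$ where $\varphi'>0$ and $\varphi''/\varphi'^2\to0$. Thus $\Phi$ may grow like $e^{\la^2}$ or like an iterated exponential.

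\paragraph{Geometry and oscillation.} Let $\Ric_-\ge0$ be the negative part of the lowest Ricci eigenvalue, and let $q_x=|V-V(x)|$. Define
\begin{gather*}
\K(x,r)=r^2\sup_{B_r(x)}\Ric_-,\qquad \theta(x,r)=\frac{|B_r(x)|}{\omega_nr^n},\\
\osc(x,r)=\inf_{0\ne u\in W^{1,2}(B_r(x))}\frac{\int_{B_r(x)}(|\nabla u|^2+q_xu^2)}{\int_{B_r(x)}u^2}.
\end{gather*}
Taking $u=1$ shows that $\osc(x,r)\le\fint_{B_r(x)}q_x\le\sup_{B_r(x)}q_x$. Neumann eigenvalues of this kind, and their relation to capacity, are familiar from Molchanov-type criteria for discreteness of the spectrum \cite{KS}.

We consider three conditions. Each is required for every fixed $R>0$, with $r=R\,U(x)^{-1/2}$:
\begin{align*}
\text{(Ric)}&\qquad \K(x,r)\to0\ \text{ in probability};\\
\text{(Vol)}&\qquad \theta(x,r)\to1\ \text{ in probability};\\
\text{(Osc)}&\qquad r^2\osc(x,r)\to0\ \text{ in probability}.
\end{align*}

\begin{thm}\label{main}
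Let $(M,g,V)$ be tame and satisfy {\rm(Ric)}.
\begin{enumerate}[\rm(a)]
\item {\rm(Vol)} and {\rm(Osc)} imply the stable Weyl law, and in particular \eqref{weyl}.
\item The stable Weyl law and {\rm(Osc)} imply {\rm(Vol)}.
\item If $n\ge3$, the stable Weyl law and {\rm(Vol)} imply {\rm(Osc)}.
\item If \eqref{E} holds, then \eqref{weyl} and {\rm(Vol)} imply {\rm(Osc)}.
\end{enumerate}
\end{thm}

On noncollapsed manifolds only the condition on $V$ remains.

\begin{thm}\label{noncollapsed}
Let $n\ge3$. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $\Ric\ge0$ and $M$ has Euclidean volume growth;
\item $\Ric$ is bounded below, $\inf_x|B_1(x)|>0$, and $a(\la)\to\infty$.
\end{enumerate}
Then the stable Weyl law holds if and only if {\rm(Osc)} holds.
\end{thm}

The following pointwise form of Theorem \ref{main}(a) already contains the main theorem of \cite{BDY}; see \S\ref{recover}.

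\begin{cor}\label{pointwise}
Let $\rho=a(V(x))^{-1/2}$. Suppose that for every $R$, as $x\to\infty$,
\be\label{ptw}
\K(x,R\rho)\to0,\qquad \rho^2\sup_{B_{R\rho}(x)}q_x\to0,
\ee
and $\theta(x,R\rho)\to1$. Then the stable Weyl law holds.
\end{cor}

\begin{cor}\label{applications}
\begin{enumerate}[\rm(1)]
\item In each of the following cases, \eqref{weyl} holds if and only if {\rm(Osc)} holds.
\begin{itemize}
\item $M=\R^n$, $n\ge3$, and \eqref{E} holds.
\item $M$ has bounded curvature and positive injectivity radius, and $\sigma$ is doubling.
\item $M$ is as in the previous case, $n\ge3$, $a(\la)\to\infty$, and \eqref{E} holds.
\end{itemize}
\item If $\Ric$ is bounded below and $\inf_x|B_1(x)|>0$, then \eqref{weyl} holds for $V=d(\cdot,x_0)^\beta$ for every $\beta>1$.
\item Let $M=\mathbb H^n$, $n\ge3$, and assume \eqref{E}. Then \eqref{weyl} holds if and only if $a(\la)\to\infty$ and {\rm(Osc)} holds. In particular, \eqref{weyl} fails for $V=d(\cdot,x_0)^\beta$ when $0<\beta\le1$.
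\end{enumerate}
\end{cor}

By (1), every potential covered by \cite{DY} satisfies (Osc). The failure in (3) for $\beta<1$ is due to \cite{BDY}; the endpoint $\beta=1$ is not treated there.

\begin{thm}\label{accident}
There is a potential on $\R^3$ for which \eqref{weyl} holds, while the stable Weyl law and {\rm(Osc)} both fail.
\end{thm}

\begin{rem}
So \eqref{E} cannot be dropped from Theorem \ref{main}(d). Tameness cannot be dropped from (a); see \S\ref{cusp}. We do not decide whether (c) holds for $n\le2$. Nor do we decide whether, outside the setting of Theorem \ref{noncollapsed}, the stable law alone forces both (Vol) and (Osc).
\end{rem}

\subsection{Organization}
Section \ref{ideas} collects the spectral tools, and Section \ref{local} the local estimates. Theorems \ref{main} and \ref{noncollapsed} are proved in Section \ref{proofs}. Section \ref{sharp} contains the counterexamples. Section \ref{examples} verifies the criterion in the remaining corollaries.

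\section{Main ideas and ingredients of the proof}\label{ideas}
We write traces of Birman--Schwinger operators as integrals over Brownian loops. At a typical point the relevant loops see a flat metric and a constant potential, and this gives the Weyl law. Atypical points are discarded by a Cwikel--Lieb--Rozenblum (CLR) bound.

The converses come from Jensen's inequality along a loop. This inequality underlies the path integral proof of the Golden--Thompson bound \cite{Si} and Lieb's proof of the CLR bound \cite{Li}. We show that the Weyl law forces asymptotic equality in it, so that $V$ is nearly constant on most loops.

\subsection{The growth scale}
\begin{lem}\label{scale}
\begin{enumerate}[\rm(i)]
\item For $b>0$ and $|s|\le\frac12$, we have $|\Phi(\la+sb)-\Phi(\la)|\le C|s|^{1/2}\Phi(\la+b)$.
\item If $\Phi(\la+b)\le C_1\Phi(\la)$ or $\sigma(\la+b)\le C_1\sigma(\la-b)$, then $b\le C(n,C_1)a(\la)$.
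\item We have $a(\la)\le3\la$, $\ \mu_\la\{U<\ep a\}\le2\ep^{n/2}$, and $a(\la')\le C(a(\la)+|\la-\la'|)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), integrate $|(y+sb)_+^{n/2}-y_+^{n/2}|\le C|s|^{1/2}(y+b)_+^{n/2}$ with $y=\la-V$.

The first case of (ii) follows from (i). For the second, split the integral at $V=\la-b$ to get $\Phi(\la+b)\le2^{n/2}(1+C_1)\Phi(\la)$.

In (iii), the first bound follows from $\Phi(4\la)\ge2\Phi(\la)$, and the second from $C_na^{n/2}\sigma(\la)\le\Phi(\la+a)$. By (i), $\Phi$ varies by a factor less than $2$ on the interval $|t-\la'|\le c\,a(\la')$. This interval therefore cannot contain both $\la$ and $\la+a(\la)$, which gives the last bound.
\end{proof}

\subsection{The CLR bound}
Let $N(q)$ be the number of negative eigenvalues of $\Delta+q$. We use the following theorem \cite{LS}, \cite{FLS}. Suppose that a Dirichlet form $\mathcal E$ on $L^2(m)$ satisfies $\|u\|^2_{2p'}\le S\mathcal E(u)$ with $p>1$. Then for $W\geq0$ the form $\mathcal E(u)-\int Wu^2dm$ has Morse index at most $e^{p-1}S^p\int W^pdm$. Applied to \eqref{tame}, this gives
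\be\label{clr}
N(w-W)\le C\int W^p\bar w^{n/2-p}\,dx .
\ee
Let $W\ge0$ be bounded with compact support, let $Q$ be locally bounded with $\inf Q>0$, and put
\[
K=W^{1/2}(\Delta+Q)^{-1}W^{1/2}.
\]
By the Birman--Schwinger principle, the number $n(s,K)$ of eigenvalues of $K$ above $s$ equals $N(Q-W/s)$. Hence
\be\label{clr2}
n(s,K)\le Cs^{-p}\int W^{n/2}\,dx\qquad\text{if }Q\ge w/2\text{ and }W\le\bar w .
\ee

\subsection{Brownian loops and Lieb's formula}
Let $p_t(x,y)$ be the minimal heat kernel and $X_t$ the diffusion generated by $-\Delta$. Put $h(x,t)=(4\pi t)^{n/2}p_t(x,x)$. Let $\W^t_x$ be the bridge measure on loops $\gamma:[0,t]\to M$ based at $x$, with total mass $p_t(x,x)$. It is invariant under time reversal, and $\int\W_x^t\,dx$ is invariant under rotation of loops. We write $\int_\gamma q=\int_0^tq(\gamma_s)\,ds$.

Let $m>p$ be an even integer and let $Y=\int_\gamma W$. Insert $(\Delta+Q)^{-1}=\int_0^\infty e^{-t(\Delta+Q)}dt$ in each factor of $K^m$, and let $t$ be the sum of the $m$ times. The Feynman--Kac formula gives
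\be\label{moment}
\Tr K^m=\frac1{(m-1)!}\int_MW(x)\int_0^\infty\W_x^t\big[Y^{m-1}e^{-\int_\gamma Q}\big]\,dt\,dx .
\ee
By rotation invariance, $W(x)$ may be replaced by $Y/t$. Replacing $Q$ by $Q+zW$ turns $K$ into $K(1+zK)^{-1}$. So for every positive mixture $f$ of the functions $y^me^{-zy}$, $z\ge0$, we obtain Lieb's formula \cite{Li}:
\be\label{lieb}
\Tr F(K)=\int_M\int_0^\infty\W^t_x\big[f(Y)e^{-\int_\gamma Q}\big]\frac{dt}t\,dx,\qquad F(s)=\int_0^\infty f(sy)e^{-y}\frac{dy}y .
\ee
For such $f$, the function $F$ is increasing.

\section{Local analysis under a Ricci lower bound}\label{local}
If $\K(x,10r)\le1$, the following hold with constants depending only on $n$ \cite{Bu,SC}: volume doubling on $B_r(x)$, the Neumann--Poincar\'e inequality on $B_r(x)$, and
\be\label{locsob}
\Big(\fint_{B_r(x)}|u|^{2p'}\Big)^{1/p'}\le C\fint_{B_r(x)}(r^2|\nabla u|^2+u^2),\qquad u\in C_c^\infty(B_r(x)).
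\ee

\subsection{Heat kernel estimates}
Let $e_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$ and $\psi(z)=\min(z,1)^2$.

\begin{lem}\label{heat}
Let $(M_k,g_k,x_k)$ be complete pointed $n$-manifolds with $\K(x_k,R)\to0$ for every $R$. Write $x=x_k$. Let $q=q_k\ge0$ be locally bounded, and put $\eta(t)=1-(e^{-t(\Delta+q)}1)(x)$. The following hold as $k\to\infty$, uniformly for $t,s$ and $t-s$ in compact subsets of $(0,\infty)$.
\begin{enumerate}[\rm(i)]
\item For every $R$, we have $\mathbb P_x(X_t\in B_R(x))\ge\int_{|z|<R}e_t(|z|)\,dz-o(1)$, and $p_t(x,y)\ge(1-o(1))e_t(d(x,y))$ for $y\in B_R(x)$.
\item $\sup_yp_t(x,y)\le C|B_{\sqrt t}(x)|^{-1}\le C'p_t(x,x)$.
\item $\liminf h(x,t)\ge1$, with strict inequality if $\limsup\theta(x,R)<1$ for some $R$. If $\theta(x,R)\to1$ for all $R$, then $h(x,t)\to1$.
\item $\W^t_x[1-e^{-\int_\gamma q}]\le Cp_t(x,x)\eta(t/2)$. Conversely, if $\eta(s)\ge\delta>0$, then $\W_x^t[\psi(\int_\gamma q)]\ge c(\delta)>0$.
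\end{enumerate}
\end{lem}
\begin{proof}
(i) By Laplacian comparison and the maximum principle \cite{CY}, the heat flow of radial nonincreasing data on $B_{R'}(x)$ dominates the Dirichlet heat flow on the corresponding ball in the comparison space form. Let $k\to\infty$ and then $R'\to\infty$.

(ii) The local Li--Yau Harnack inequality \cite{LY} gives $p_t(x,y)\le Cp_{2t}(x',y)$ for $x'\in B_{\sqrt t}(x)$ and all $y$. Integrate in $x'$ to get the first inequality. The second follows from $p_t(x,x)=\int p_{t/2}(x,\cdot)^2$, (i) and Cauchy--Schwarz.

(iii) Let $e=e_t(d(x,\cdot))1_{B_{R'}(x)}$ and $A=\int_{|z|<R'}e_t^2$. Then
\[
p_{2t}(x,x)\ge2\int p_t(x,\cdot)\,e-\int e^2 .
\]
By (i), the first integral is at least $A-o(1)$. By Bishop--Gromov, the second is at most $A-c+o(1)$ with $c\ge0$. If $\limsup\theta(x,R)<1$, we may take $c>0$ independent of $R'>2R$. Since $A\to(8\pi t)^{-n/2}$ as $R'\to\infty$, the first two claims follow.

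If $\theta(x,R)\to1$ for all $R$, then $\int e\to\int_{|z|<R'}e_t$. By (i) and $\int p_t\le1$, the norm $\|p_t(x,\cdot)-e\|_1$ is small for large $R'$ and $k$. By (ii), so is the $L^2$ norm. This gives $h\to1$.

(iv) If $F$ depends only on $\gamma|_{[0,s]}$, then $\W^t_x[F]=\E_x[F\,p_{t-s}(X_s,x)]$. For the first claim, cut the loop in half and use time reversal and (ii). For the second, choose $R$ by (i) so that $\mathbb P_x(X_s\in B_R(x))\ge1-\delta/4$. With probability at least $\delta/4$, we have both $X_s\in B_R(x)$ and $\int_0^sq(X)\ge\delta/2$. Now use the lower bound for $p_{t-s}$ in (i).
\end{proof}

We mostly apply the lemma to the metrics $U(x)g$. By a diagonal argument, countably many limits in probability hold uniformly on suitable sets $G_\la$ with $\mu_\la(G_\la)\to1$.

\subsection{Oscillation along Brownian paths}
Put $\eta(x,t)=1-(e^{-t(\Delta+q_x)}1)(x)$. This is nondecreasing in $t$. Consider the condition
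\be\label{P}\tag{P}
\eta(x,\tau/U(x))\to0\ \text{ in probability, for every }\tau>0 .
\ee

\begin{lem}\label{cover}
Fix $R\ge1$ and write $r=RU(x)^{-1/2}$. Let $\ep=\ep(\la)\to0$ and $\mu_\la(G_\la)\to1$. Suppose that $\K(x,10r)\le1$ and $r^2\osc(x,r)\le\ep^2$ on $G_\la$. Put $B'(x)=B_{r/2}(x)\cap\{q_x\le\ep U(x)\}$. Then for Borel functions $\phi=\phi_\la:\Omega_\la\to[0,1]$,
\[
\int\phi\,d\mu_\la\le C(n)\sup_{x\in G_\la}\frac1{|B_r(x)|}\int_{B'(x)}\phi\,dy+o(1).
\]
\end{lem}
\begin{proof}
For $x\in G_\la$, choose $u\ge0$ on $B=B_r(x)$ with
\be\label{ground}
\fint_Bu^2=1,\qquad r^2\fint_B(|\nabla u|^2+q_xu^2)\le2\ep^2 .
\ee
By Poincar\'e, $\fint_B(u-1)^2\le C\ep^2$. Hence $\{u<\frac12\}$ has relative measure $O(\ep^2)$ in $B$, and $\{q_x>\ep U(x)\}$ has relative measure $O(\ep)$.

Let $G^j=G_\la\cap\{4^j\le U<4^{j+1}\}$ and $S^j=\{4^{j-1}\le U<4^{j+2}\}$. Take a maximal $R2^{-j-2}$-separated set $\{x_i\}\subset G^j$, with radii $r_i$. The balls $B_{r_i/2}(x_i)$ cover $G^j$, and the balls $B_{r_i/8}(x_i)$ are disjoint. For small $\ep$, at least half of each of the latter lies in $S^j$. Thus $\sum_i|B_{r_i}(x_i)|\le C|S^j|$.

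If $\beta$ denotes the supremum in the statement, it follows that $\int_{G^j}\phi\le C(\beta+\ep)|S^j|$. Multiply by $2^{jn}$ and sum over $j\in\mathbb Z$.
\end{proof}

\begin{prop}\label{equiv}
Assume {\rm(Ric)}. Then {\rm(Osc)} implies \eqref{P}. If {\rm(Vol)} holds, then \eqref{P} implies {\rm(Osc)}.
\end{prop}
\begin{proof}
Assume (Osc), and fix $\tau$ and $R$. Let $x\in G_\la$ and $u$ be as in \eqref{ground}. Put $t=2\tau/U(x)$ and $P=e^{-t(\Delta+q_x)}$. Let $v=\chi u$, where $\chi$ is a cutoff for $B_{r/2}(x)$ in $B_r(x)$ with $|\nabla\chi|\le C/r$. Since $P$ has a symmetric nonnegative kernel,
\[
\int v^2(1-P1)\le\langle v,(1-P)v\rangle\le t\int(|\nabla v|^2+q_xv^2)\le C\tau R^{-2}|B_r(x)| .
\]
For $y\in B'(x)$ we have $\eta(y,\tau/U(y))\le1-P1(y)+2\tau\ep$. Lemma \ref{cover} now gives $\limsup\int\eta(y,\tau/U(y))\,d\mu_\la\le C\tau R^{-2}$. Let $R\to\infty$.

Conversely, assume (Vol) and \eqref{P}. Take a typical $x$ and rescale so that $U(x)=1$. Let $u=(\Delta+q_x+1)^{-1}1$. Then $0\le u\le1$ and $1-u(x)=\int_0^\infty e^{-t}\eta(x,t)\,dt\to0$. A direct computation gives
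\[
(\Delta+2)(1-u^2)=2\big(|\nabla u|^2+q_xu^2+1-u\big)\ge0 .
\]
Since $1-u^2\ge0$, it dominates the Green potential of the right side. By Lemma \ref{heat}(i), the Green function of $\Delta+2$ with pole $x$ is at least $c(R)$ on $B_R(x)$. Hence $\int_{B_R(x)}(|\nabla u|^2+q_xu^2+1-u)\to0$. Since $|B_R(x)|$ is bounded below, the test function $u$ shows that $\osc(x,R)\to0$.
\end{proof}

\subsection{Noncollapsed manifolds}
Assume (i) or (ii) of Theorem \ref{noncollapsed}, for the moment in any dimension. Then there are $\ell=\ell(\la)$ and $v>0$ with
\be\label{NC}
\ell^2a\to\infty,\qquad \Ric\ge-\ell^{-2},\qquad |B_\ell(x)|\ge v\ell^n\quad\text{for all }x .
\ee
By Lemma \ref{scale}(iii), (Ric) holds. For $t\le\ell^2$ we have $p_t(x,y)\le Ct^{-n/2}e^{-d(x,y)^2/5t}$ by \cite{LY}. Put $\Sigma(\delta,r)=\{y:\theta(y,r)<1-\delta\}$.

\begin{lem}\label{thin}
Fix $\delta>0$. As $r/s\to0$, uniformly in $x$ and $s\le\ell$,
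\[
s^{-n}|\Sigma(\delta,r)\cap B_s(x)|\to0,\qquad \mathbb P_x(X_{s^2}\in\Sigma(\delta,r))\to0 .
\]
Moreover, {\rm(Osc)} implies {\rm(Vol)}.
\end{lem}
\begin{proof}
Suppose that the first limit fails along a sequence. Rescale to $s=1$ and pass to a noncollapsed Gromov--Hausdorff limit. By Cheeger--Colding \cite{CC}, the volume measures converge to the Hausdorff measure $\mathcal H^n$, and $\mathcal H^n$-almost every point of the limit has volume density $1$. So for small $r_0$, the closed set $\{\theta(\cdot,r_0)\le1-\delta/2\}$ has small measure in the limit ball of radius $2$. The same is then true along the sequence. By Bishop--Gromov this set contains $\Sigma(\delta,r)$ for $r\le r_0$, a contradiction. The second limit follows from the first and the Gaussian bound.

For the last claim, fix $R_0$. Apply Lemma \ref{cover} to the indicator of the set $\{y:\theta(y,R_0U(y)^{-1/2})<1-\delta\}$, choosing $G_\la$ so that $RU^{-1/2}\le\ell$ on it. For large $R$, the part of this set in $B'(x)$ lies in $\Sigma(\delta/2,2R_0U(x)^{-1/2})$. Its relative measure in $B_r(x)$ therefore tends to $0$ as $R\to\infty$. Bishop's inequality gives $\theta\le1+o(1)$.
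\end{proof}

\section{Proof of the main theorems}\label{proofs}
We write $\Psi=(4\pi)^{-n/2}\int U^{n/2}dx$, so that $\Psi=\Gamma(1+\frac n2)\Phi$ at the same energy.

\subsection{Sufficiency: Theorem \ref{main}(a)}\label{suff}
The hypotheses are unchanged when $V$ is multiplied by a constant, so it suffices to prove \eqref{weyl}. Put $a=a(\la)$ and $\la'=\la+a$. In this subsection $U$, $\mu$ and $\Psi$ refer to the energy $\la'$; recall that $\Phi(\la')=2\Phi(\la)$. Let
\[
Q=a+|V-\la'|,\qquad K=U^{1/2}(\Delta+Q)^{-1}U^{1/2}.
\]
Since $V-\la=Q-2U$, we have $\N(\la)=n(\frac12,K)$. Also $0\le K\le1$, and \eqref{clr2} applies.

The classical counterpart of $n(s,K)$ is $(2\pi)^{-n}$ times the volume of the set $\{U>s(|\xi|^2+a+U)\}\subset T^*M$. It equals
\be\label{n0}
n_0(s)=\kappa^{n/2}\Phi(\la'-a/\kappa),\qquad\kappa=s^{-1}-1 .
\ee
Its moments are
\be\label{Mm}
M_m=\int_0^1ms^{m-1}n_0(s)\,ds=\frac{\Psi}{(m-1)!}\int\!\!\int_0^\infty\tau^{m-1-n/2}e^{-\tau(1+a/U)}d\tau\,d\mu .
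\ee
We claim that $\Tr K^m=M_m+o(\Phi)$ for all even $m\ge m_0+2$, where $m_0>p$ is a fixed even integer.

\paragraph{Removing atypical points.} Choose $G$ with $\mu(G)\to1$ on which the limits in (Ric), (Vol) and \eqref{P} are uniform. Let $K_G=1_GK1_G$. Up to zero eigenvalues, $K$ has the spectrum of $(\Delta+Q)^{-1/2}U(\Delta+Q)^{-1/2}$, which is linear in $U$. By \eqref{clr2}, the part coming from $U1_{G^c}$ has Schatten norm $o(\Phi^{1/m})$ in $\mathfrak S_m$. Hence $\Tr K^m=\Tr K_G^m+o(\Phi)$. Also $\Tr K^{m_0}\le C\Phi$.

\paragraph{Truncating the kernel.} On $G\times G$, the kernel of $K_G$ is
\[
\sqrt{U(x)U(y)}\int_0^\infty e^{-t(\Delta+Q)}(x,y)\,dt .
\]
Fix $T>1$. Define $K'$ by keeping only the part where
\[
\tfrac12\le U(y)/U(x)\le2,\qquad T^{-1}\le t\sqrt{U(x)U(y)}\le T .
\]
We estimate $\|K_G-K'\|$ by Schur's test with the function $U^{1/2}$. For $x\in G$ we must bound the expectation of $\int U(X_t)e^{-\int_0^tQ(X)}dt$, taken over the discarded times. Let $t_0=T/(2U(x))$, and recall that $U\le Q$.
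\begin{itemize}
\item Times $t>t_0$ contribute at most $\E_xe^{-\int_0^{t_0}Q(X)}\le e^{-T/2}+o(1)$, by \eqref{P}.
\item Short times at which the ratio lies in $[\frac12,2]$ contribute at most $3/T$.
\item When the ratio is outside $[\frac12,2]$, we have $U(X_t)\le2q_x(X_t)$. Such times $t\le t_0$ contribute at most $\E_x\min\{1,2\int_0^{t_0}q_x(X)\}=o(1)$.
\end{itemize}
So $\|K_G-K'\|\le C/T+o(1)$. The kernel of $K_G-K'$ lies between $0$ and that of $K$, whence $\Tr(K_G-K')^{m_0}\le C\Phi$. Therefore $\Tr(K_G-K')^m\le(CT^{-2}+o(1))\Phi$.

\paragraph{Computing the moments.} Let $T'=m2^mT$. Let $I$ be the part of \eqref{moment} where $x\in G$ and $1/T'\le tU(x)\le T'$. By the definition of $K'$, we have $\Tr K'^m\le I\le\Tr K^m$.

The function $y^{m-1}e^{-z}$ is bounded and Lipschitz on $\{0\le y\le z\}$. Moreover, $|Y-tU(x)|$ and $|\int_\gamma Q-tQ(x)|$ are at most $\int_\gamma q_x$. By Lemma \ref{heat}(iv), uniformly in this range and with $\tau=tU(x)$,
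\be\label{loopflat}
\W_x^t\big[Y^{m-1}e^{-\int_\gamma Q}\big]=p_t(x,x)\big(\tau^{m-1}e^{-\tau(1+a/U(x))}+o(1)\big).
\ee
Since $h\to1$ by Lemma \ref{heat}(iii), $I$ equals \eqref{Mm} restricted to $\tau\in[1/T',T']$, up to $o(\Phi)$. Letting $\la\to\infty$ and then $T\to\infty$ proves the claim.

By Weierstrass approximation in $s^2$, we get $\Tr\chi(K)=\int\chi\,d(-n_0)+o(\Phi)$ for every continuous $\chi$ on $[0,1]$ vanishing near $0$. By Lemma \ref{scale}(i), the functions $n_0/\Phi(\la)$ are equicontinuous at $s=\frac12$, and $n_0(\frac12)=\Phi(\la)$. Approximating $1_{(1/2,1]}$ from above and below gives \eqref{weyl}.\qed

\subsection{Necessity of the volume condition: Theorem \ref{main}(b)}
From now on $U=U_\la$ and $V^+=(V-\la)_+$. Fix $\Lambda\ge1$, and define $K$ using $W=U$ and $Q=a+U+\Lambda V^+$. Let $n_0$ and $M_m$ be given by \eqref{n0} and \eqref{Mm} with $\la'=\la$. For $0<\kappa=s^{-1}-1\le\Lambda$, the stable law gives
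\[
n(s,K)=N(a+\Lambda V^+-\kappa U)\le N(a+\kappa(V-\la))=n_0(s)+o(\Phi).
\]
With \eqref{clr2} and dominated convergence, this yields
\[
\Tr K^m\le M_m+(C\Lambda^{p-m}+o(1))\Phi .
\]
The proof of \eqref{loopflat} used only (Ric) and \eqref{P}, so it applies here. Inserting it in \eqref{moment}, we get for every $T$
\[
\Tr K^m\ge\frac{\Psi}{(m-1)!}\int\!\!\int_{1/T}^T\min\{h(x,\tau/U),2\}\,\tau^{m-1-n/2}e^{-\tau(1+a/U)}d\tau\,d\mu_\la-o(\Phi).
\]
At typical points $h\ge1-o(1)$, and $a/U$ is bounded in probability. Letting $T,\Lambda\to\infty$, we find that $h(x,\tau/U)\to1$ in $d\mu_\la\,d\tau$-measure for $\tau\in[1,2]$. Lemma \ref{heat}(iii) now gives (Vol).\qed

\subsection{Equality in Lieb's inequality: Theorem \ref{main}(c)}\label{liebeq}
Let $n\ge3$ and let $\ep=\ep(\la)\to0$. Define a rotation invariant measure on loops by
\[
d\nu=\Psi^{-1}e^{-\ep\int_\gamma w}\,d\W^t_x\,\frac{dt}t\,dx .
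\]
Put $\tau=tU(x)$, $Y=\int_\gamma U$ and $Z=\int_\gamma V^+$. On $\{\tau>0\}$, the $(x,\tau)$-marginal of $\nu$ is $h_\ep\,d\mu_\la\,\tau^{-n/2-1}d\tau$, where
\[
h_\ep=(4\pi t)^{n/2}e^{-t(\Delta+\ep w)}(x,x)\le h .
\]
Write $I(f)=\int_0^\infty f(\tau)\tau^{-n/2-1}d\tau$.

\paragraph{A lower bound from the stable law.} Fix $\delta\in[0,1)$ and let $Q=\ep w+\delta V^+$. If $\delta<\kappa'<\kappa$, then $Q-\kappa U\le\kappa'(V-\la)+\ep a$ for large $\la$. The stable law and Lemma \ref{scale} give $N(Q-\kappa U)\ge(\kappa^{n/2}-o(1))\Phi$. By \eqref{lieb} and Fatou's lemma,
\be\label{lower}
\liminf\int f(Y)e^{-\delta Z}d\nu\ge\frac1{\Gamma(1+\frac n2)}\int_0^{1/\delta}F'(s)s^{-n/2}ds .
\ee
For $\delta=0$ the right side equals $I(f)$, by the definition of $F$. We use the two functions
\[
f(y)=y^m(1+y)^{1-m},\qquad f_1(y)=y^me^{-y}\le Cf(y).
\]
Both are admissible in \eqref{lieb}, as are their dilates. We have $f''=m(m-1)y^{m-2}(1+y)^{-m-1}>0$, and $I(f)<\infty$ because $n\ge3$.

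\paragraph{$U$ is nearly constant on loops.} A Sobolev inequality $\|u\|^2_{2n/(n-2)}\le S\mathcal E(u)$ for a Dirichlet form bounds its heat kernel by $C(n)(S/t)^{n/2}$ \cite{Va}. So \eqref{tame} gives $h_\ep\le C\ep^{-n/2}$. Also $h\to1$ in probability for each $\tau$. If $\ep\to0$ slowly enough, then
\be\label{hplus}
\int\!\!\int(h_\ep-1)_+f(\tau)\tau^{-n/2-1}d\tau\,d\mu_\la\to0 .
\ee
In particular $\int f(\tau)\,d\nu\le I(f)+o(1)$.

Let $b(y,Y)=f(y)-f(Y)-f'(Y)(y-Y)\ge0$, and let $J=t^{-1}\int_0^tb(tU(\gamma_s),Y)\,ds$. By rotation invariance,
\[
\int J\,d\nu=\int b(\tau,Y)\,d\nu=\int f(\tau)\,d\nu-\int f(Y)\,d\nu .
\]
By \eqref{lower} with $\delta=0$, this tends to $0$, and both terms on the right tend to $I(f)$. With \eqref{hplus}, it follows that $h_\ep\to1$ in measure.

Now restrict to $\tau\in[1/T,T]$. There $b(\tau,Y)\to0$, and so $Y-\tau\to0$, in $\nu$-measure. For $Y$ in a compact subset of $(0,\infty)$, we have $b(y,Y)\ge c\min\{|y-Y|,|y-Y|^2\}$. So $J\to0$ implies that
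\be\label{Uflat}
\int_\gamma|U-U(x)|\to0\quad\text{in $\nu$-measure on }\{1/T\le\tau\le T\}.
\ee

\paragraph{$V^+$ is negligible on loops.} As $T\to\infty$, the loops with $\tau\in[1/T,T]$ account for the whole limit $I(f)$ of $\int f(Y)\,d\nu$. Since $f_1\le Cf$, it follows that $\int f_1(Y)\,d\nu\to I(f_1)$. The function associated with $f_1$ is $F_1(s)=(m-1)!\,(s/(1+s))^m$, and $F_1'\le Cs^{-2}$. Thus \eqref{lower} gives
\[
\limsup\int f_1(Y)(1-e^{-\delta Z})\,d\nu\le C\delta^{1+n/2}.
\]
Use $1-e^{-\delta Z}\ge\delta(1-e^{-Z})$ and let $\delta\to0$. We find that $Z\to0$ in the sense of \eqref{Uflat}.

For $x\in\Omega_\la$ we have $q_x=|U-U(x)|+V^+$. So $\int_\gamma q_x\to0$ in the same sense. Since $h$ and $h_\ep$ both tend to $1$, the factor $e^{-\ep\int_\gamma w}$ may be removed from $\nu$. Lemma \ref{heat}(iv) with $s=t/2$ gives \eqref{P}, and Proposition \ref{equiv} gives (Osc).\qed

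\subsection{The single operator: Theorem \ref{main}(d)}\label{single}
The heat trace may be infinite here, so we use a relative trace truncated at a finite energy. By Proposition \ref{equiv}, it suffices to show that each sequence $\la_k\to\infty$ has a subsequence along which \eqref{P} holds.

\paragraph{Step 1: rescaling.} We have $\alpha\le Ca$ by Lemma \ref{scale}(ii). For a fixed large $L$ we have $\Phi(\la-L\alpha)\le\Phi(\la)/2$, so $a\le C\alpha$ by Lemma \ref{scale}(i).

Put $\alpha_k=\alpha(\la_k)$ and $\Phi_k=\Phi(\la_k)$. Replace $g$ by $\alpha_kg$ and $V$ by $V_k=(V-\la_k)/\alpha_k$. Let $m_k$ be the new volume measure divided by $\Phi_k$. In these units $w\asymp1+|V_k|$ and $\bar w\asymp1+(V_k)_-$. Set
\[
\phi_k(E)=C_n\int(E-V_k)_+^{n/2}dm_k=\Phi(\la_k+E\alpha_k)/\Phi_k .
\]
Use \eqref{E}, and use (Ric) and (Vol) at the energies $\la_k+E\alpha_k$, $E\in\mathbb N$. A diagonal argument gives $L_k\to\infty$ and $G_k\subset\{|V_k|\le L_k\}$ such that:
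\begin{itemize}
\item $\phi_k(E)\le Ce^E$ for $|E|\le2L_k$;
\item $m_k(\{|V_k|\le L_k\}\setminus G_k)\le e^{-L_k}$;
\item $\K(x,R)\to0$ and $\theta(x,R)\to1$ uniformly on $G_k$, for every $R$.
\end{itemize}
For $A_k=\{V_k\le L_k\}\setminus G_k$, these bounds give $\int_{A_k}\bar w^{n/2}dm_k\le Ce^{-L_k/2}$.

Along a subsequence, the distribution of $V_k$ under $m_k|_{G_k}$ converges vaguely to a measure $\zeta$ on $\R$. All these measures give mass at most $Ce^v$ to $(-\infty,v]$. Hence
\[
\phi_k(E)\to\phi(E)=C_n\int(E-v)_+^{n/2}d\zeta(v),\qquad\phi(0)=1 .
\]

\paragraph{Step 2: removing $A_k$.} Let $\tilde V_k=|V_k|+L_k$ on $A_k$, and $\tilde V_k=V_k$ elsewhere. Put $\ep=L_k^{-2}$ and $W=4\ep^{-1}(|V_k|+L_k)1_{A_k}$. For fixed $E'<E$ and large $k$, one checks separately on and off $A_k$ that
\[
\Delta+V_k-E'\ge(1-\ep)(\Delta+\tilde V_k-E)+\ep(\Delta+w-W).
\]
Since $W\le CL_k^3\bar w$, \eqref{clr} gives $N(w-W)\le CL_k^{3p}e^{-L_k/2}\Phi_k=o(\Phi_k)$. The Morse index is subadditive, so \eqref{weyl} yields
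\be\label{Nlower}
\liminf N(\tilde V_k-E)/\Phi_k\ge\phi(E)\qquad\text{for all }E\in\R .
\ee

\paragraph{Step 3: the relative trace.} For $E\in\mathbb N$ and rational $t\in(0,1)$, put
\[
W_E=(E-\tilde V_k)_+,\quad Q_E=(\tilde V_k-E)_+,\quad Y=\int_\gamma W_E,\quad Z=\int_\gamma Q_E .
\]
For large $k$, $W_E$ vanishes off $G_k$. Let
\[
\xi_k(s)=\big(N(Q_E-W_E-s)-N(Q_E-s)\big)/\Phi_k\ge0 .
\]
Then
\be\label{reltrace}
\Theta_k(E,t):=\int_\R te^{-ts}\xi_k(s)\,ds=\int\W_x^t\big[e^{-Z}(e^Y-1)\big]\,dm_k .
\ee
Indeed, by the Feynman--Hellmann formula, the first integral equals
\[
\Phi_k^{-1}\int_0^1t\Tr\big(W_Ee^{-t(\Delta+Q_E-\kappa W_E)}\big)\,d\kappa ,
\]
a sum of nonnegative terms. Now apply Feynman--Kac and rotation invariance.

The classical counterparts of $\xi_k$ and $\Theta_k$ are
\begin{gather*}
\xi(s)=C_n\int\big[(s+(E-v)_+)_+^{n/2}-s_+^{n/2}\big]\,d\zeta(v),\\
\Theta(E,t)=\int te^{-ts}\xi(s)\,ds=(4\pi t)^{-n/2}\int(e^{t(E-v)_+}-1)\,d\zeta(v)\le C_te^E .
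\end{gather*}
For $s<0$ we have $\xi(s)=\phi(E+s)\le\liminf\xi_k(s)$, by \eqref{Nlower}. By Lemma \ref{heat}(iii),
\be\label{classlimit}
\Theta(E,t)=\lim\int p_t(x,x)(e^{tW_E}-1)\,dm_k .
\ee
So Jensen's inequality gives $\Theta_k\le\Theta+o(1)$. Along a further subsequence, the limits
\[
D(E,t)=t^{-1}e^{-E}\lim_k\big(\Theta(E,t)-\Theta_k(E,t)\big)\ge0
\]
exist. Let $\tilde\eta_k(x)$ be $\eta(x,\frac12)$ computed for the potential $\tilde V_k$. For rational $\delta>0$, we may also assume that the distribution of $V_k$ on $\{x\in G_k:\tilde\eta_k(x)>\delta\}$ converges vaguely to a measure $\zeta^\delta\le\zeta$.

\paragraph{Step 4: three estimates.} For $\frac34\le t'<t<1$ we claim that
\begin{align}
D(E,t)&\le D(E,t')+C(t-t'),\label{D1}\\
D(E,t)&\ge c(\delta)\int_{v<E-2}e^{-(1-t)(E-v)}e^{-v}\,d\zeta^\delta(v),\label{D2}\\
D(E,t)&\le\frac{C\delta}{1-t}+C\int_{v\le E}e^{-(1-t)(E-v)}e^{-v}\,d\zeta^\delta(v),\label{D3}
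\end{align}
with constants independent of $E$, $t$ and $t'$.

For \eqref{D1}, consider $\int(e^{-ts}-e^{-t's})(\xi-\xi_k)\,ds$. The part $s<0$ has nonpositive upper limit, by Fatou's lemma. The part $s\ge0$ is at most
\[
(t-t')\int_0^\infty se^{-3s/4}\xi_k\,ds\le C(t-t')\Theta_k(E,\tfrac12)\le C(t-t')(e^E+o(1)).
\]

For \eqref{D2}, put $y_s=t(E-\tilde V_k(\gamma_s))$, and let $\langle\cdot\rangle$ denote the average over $s\in[0,t]$. Then $Y=\langle y_+\rangle$ and $Z=\langle y_-\rangle$. By \eqref{reltrace} and \eqref{classlimit}, $\Theta-\Theta_k=\int\W^t_x[\Gamma]\,dm_k+o(1)$, where
\[
\Gamma=e^Y\langle\beta(y_+-Y)\rangle+(1-e^{-Z})(e^Y-1),\qquad\beta(z)=e^z-1-z .
\]
We have the pathwise inequality
\be\label{gap}
\frac1t\int_{\{s:\,y_s\ge1\}}e^{y_s}\,\psi\big(\langle|y-y_s|\rangle\big)\,ds\le C\,\Gamma .
\ee
Indeed, if $y_s\ge Y+\frac12$, then $e^{y_s}\le Ce^Y\beta(y_s-Y)$. Otherwise $Y>\frac12$ and $e^{y_s}\le2e^Y\le C(e^Y-1)$. In that case use
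\[
\langle|y-y_s|\rangle\le Z+\langle|y_+-Y|\rangle+|y_s-Y| .
\]
The three terms are controlled by $\psi(Z)\le C(1-e^{-Z})$ and by $\psi(|z|)\le2z^2/(1+|z|)\le C\beta(z)$, whose middle term is convex. This proves \eqref{gap}.

Integrating \eqref{gap} and using rotation invariance, we get
\[
\Theta-\Theta_k\ge c\int_{tW_E\ge1}e^{tW_E(x)}\,\W_x^t\Big[\psi\Big(\int_\gamma|\tilde V_k-\tilde V_k(x)|\Big)\Big]\,dm_k-o(1).
\]
Lemma \ref{heat}(iv) with $s=\frac12$ now gives \eqref{D2}.

For \eqref{D3}, keep only the points with $W_E(x)>0$ in \eqref{reltrace}. At these points,
\[
e^{-Z}(e^Y-1)\ge e^{tW_E(x)}\exp\Big(-\int_\gamma|\tilde V_k-\tilde V_k(x)|\Big)-1 .
\]
By Lemma \ref{heat}(iv), $\Theta-\Theta_k\le C\int_{W_E>0}e^{tW_E}\tilde\eta_k\,dm_k+o(1)$. Split the integral according to whether $\tilde\eta_k>\delta$.

\paragraph{Step 5: conclusion.} Letting $t\uparrow1$ in \eqref{D1} and \eqref{D2} gives
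\be\label{final}
c(\delta)\int_{v<E-2}e^{-v}d\zeta^\delta\le D(E,t')+C(1-t').
\ee
Since $D(E,\frac34)\le C$, we get $\int e^{-v}d\zeta^\delta<\infty$ for every $\delta$. By \eqref{D3} and dominated convergence, $\limsup_{E\to\infty}D(E,t')\le C\delta/(1-t')$ for every $\delta$. So $D(E,t')\to0$ as $E\to\infty$. In \eqref{final}, let $E\to\infty$ and then $t'\uparrow1$. We obtain $\zeta^\delta=0$ for every $\delta$.

If $x\in G_k$ and $|V_k(x)|\le L_k/2$, then $|V_k-V_k(x)|\le|\tilde V_k-\tilde V_k(x)|$ on $M$. So, with $\eta$ computed for $V_k$, we have shown for $t=\frac12$ that
\be\label{horizon}
\int_{|V_k|\le E}\eta(x,t)\,dm_k\to0\qquad\text{for every }E .
\ee
If \eqref{horizon} holds for $t$, then it holds for $3t/2$. Indeed, for $s\in[t/2,t]$ the Markov property gives, when $|V_k(x)|\le E$,
\[
\eta(x,\tfrac{3t}2)\le\eta(x,t)+\E_x\min\{1,tq_x(X_s)\}+\E_x\big[\eta(X_s,t);\,|V_k(X_s)|\le E+t^{-1}\big].
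\]
The average over $s$ of the middle term is at most $C\eta(x,t)$. The integral of the last term tends to $0$, because the heat semigroup is a contraction on $L^1$.

Thus \eqref{horizon} holds for all $t$. Finally, $\mu_{\la_k}=C_n(V_k)_-^{n/2}m_k$ is concentrated on $\{-E\le V_k\le-1/E\}$, up to a mass whose upper limit tends to $0$ as $E\to\infty$. This proves \eqref{P}.\qed

\subsection{Proof of Theorem \ref{noncollapsed}}
By \eqref{NC}, patching \eqref{locsob} over balls of radius $c\ell$ gives
\be\label{globsob}
\|u\|_{2n/(n-2)}^2\le C\int(|\nabla u|^2+\ell^{-2}u^2).
\ee
So $(M,g,V)$ is tame, and (Ric) holds. If (Osc) holds, then Lemma \ref{thin} and Theorem \ref{main}(a) give the stable law.

Conversely, assume the stable law. By Theorem \ref{main}(c), it suffices to prove (Vol). The idea is that for large $\hbar$ the set where (Vol) fails is too thin to carry its share of eigenvalues.

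Use the notation of \S\ref{liebeq} with $\ep=(\ell^2a)^{-1}$. Then $h_\ep\le C$, by \eqref{globsob}. By \eqref{lower}, for every $\kappa>0$,
\be\label{kappa}
\liminf\kappa^{-n/2}\int f(\kappa Y)\,d\nu\ge I(f).
\ee
Consider the increasing family of sets
\[
S_j=\Big\{x\in\Omega_\la:\inf_{R\le j}\theta(x,RU(x)^{-1/2})<1-\tfrac1j\Big\}.
\]
If (Vol) fails, there is a sequence of energies along which all the limits $\lim\mu_\la(S_j)$ exist and have supremum $m_*>0$. Given $\delta>0$, fix $j$ so large that $S=S_j\cap\{U\ge a/j\}$ has measure at least $m_*-\delta$ for large $\la$ in the sequence. Write $Y=Y_1+Y_2+Y_3$, where the three terms are the integrals of $U$ along $\gamma$ over the sets
\[
M\setminus S,\qquad S^t=\{x\in S:1/T\le\kappa tU(x)\le T\},\qquad S\setminus S^t .
\]

For each $j'\geq j$, we have $\limsup\mu_\la(S_{j'}\setminus S)\le\delta$. By Lemma \ref{heat}(iii), $h$ is close to $1$ off $S_{j'}$ on any given compact range of $\tau$, once $j'$ is large. Since $h_\ep\le\min(h,C)$, Jensen's inequality gives
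\begin{align*}
\limsup\kappa^{-n/2}\int f(\kappa Y_1)\,d\nu&\le(1-m_*+C\delta)I(f),\\
\kappa^{-n/2}\int f(\kappa Y_3)\,d\nu&\le C\,I(f1_{[1/T,T]^c}).
\end{align*}

If $S^t\ne\emptyset$ and $\la$ is large, then $t\le Tj/(\kappa a)\le\ell^2$. By Bishop--Gromov, $S^t\subset\Sigma(\frac1{2j},j\sqrt{\kappa Tt})$. Using $f(y)\le y^2$ and the Markov property, we obtain
\[
\int\W^t_x[f(\kappa Y_2)]\,dx\le CT^2t^{-n/2}|S^t|\cdot\frac1t\int_0^{t/2}\sup_x\mathbb P_x(X_s\in S^t)\,ds .
\]
By Lemma \ref{thin}, the last factor tends to $0$ as $\kappa\to0$, uniformly in $t$. Also $\int t^{-n/2}|S^t|\,dt/t\le C_T\kappa^{n/2}\Psi$. Hence $\limsup\kappa^{-n/2}\int f(\kappa Y_2)\,d\nu$ tends to $0$ as $\kappa\to0$.

Since $f$ is increasing and $f(cy)\le c^mf(y)$ for $c\ge1$,
\[
f(y_1+y_2+y_3)\le(1+\delta)f(y_1)+C_\delta\big(f(y_2)+f(y_3)\big).
\]
Insert this in \eqref{kappa}. Let $\kappa\to0$, then $T\to\infty$, then $\delta\to0$. We get $1\le1-m_*$, a contradiction.\qed

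\section{Sharpness of the conditions}\label{sharp}

\subsection{An accidental Weyl law: proof of Theorem \ref{accident}}
\paragraph{One well.} Let $W_0=k_0^21_{B_1}$ on $\R^3$, where $k_0=(9\pi/2)^{1/3}\in(\pi/2,\pi)$. Then $C_3\int W_0^{3/2}=1$. Consider the regular solutions of $(\Delta-W_0)u=0$.

For angular momentum $0$, the solution is $\sin(k_0r)/r$ for $r\le1$. For $r\geq 1$ it is $B+A/r$, with $B=k_0\cos k_0<0<A$. So it has exactly one zero, and $u'/u>0$ beyond that zero.

For angular momentum $1$, the radial factor is the spherical Bessel function $j_1(k_0r)>0$ for $r\le1$. For $r\ge1$ it is $Ar+Br^{-2}$, with $3A=\sin k_0>0$. So it is positive, and increasing for large $r$.

By Sturm oscillation, on a large ball the Dirichlet and Neumann operators each have one negative eigenvalue and no zero eigenvalue. By bracketing, the same holds on a cube containing this ball. Rescaling, we obtain $W$ on the unit cube with this property and with $C_3\int W^{3/2}=1$.

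Let $N_*(z)$ be either the Dirichlet or the Neumann counting function of $\Delta-W$ on the unit cube. Then
\be\label{cubeerr}
\Big|N_*(z)-C_3\int(z+W)_+^{3/2}\Big|\le C|z|\,1_{\{z>-\max W\}} .
\ee
Indeed, near $z=0$ we have $N_*=1$, and the second term is $1+O(z)$. For large $z$, \eqref{cubeerr} is the lattice point estimate for a cube. For $z\le-\max W$ both terms vanish.

\paragraph{The potential.} Fix $i_0$ with $4^{-i_0}\max W\le1$, and put $V=0$ on $[-2^{i_0},2^{i_0}]^3$. For $i\ge i_0$, the shell $[-2^{i+1},2^{i+1}]^3\setminus[-2^i,2^i]^3$ consists of $56$ cubes $c+2^i[0,1]^3$. On each of them put
\[
V(x)=k(i)-4^{-i}W(2^{-i}(x-c)).
\]
Here $k(i)$ is nondecreasing and takes each value $k\in\{1,2,\dots\}$ exactly $J_k\geq1$ times.

By bracketing, $|\N(\la)-\Phi(\la)|$ is at most $O(\la)$ plus the sum of the errors \eqref{cubeerr} at $z=4^i(\la-k(i))$. Among the values $k\ge\la$, only the smallest contributes, and it gives a geometric series of sum $O(1)$.

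A value $k<\la$ contributes at most $CX_k$, where $X_k=4^{i_k}(\la-k)$ and $i_k$ is the last index with $k(i)=k$. Moreover $\Phi(\la)\ge C_3\sum_{k<\la}X_k^{3/2}$ and $\Phi(\la)\ge c\la^{3/2}$. By H\"older's inequality,
\[
|\N(\la)-\Phi(\la)|\le C\la+C\la^{1/3}\Phi(\la)^{2/3}=o(\Phi(\la)).
\]
So \eqref{weyl} holds for every choice of the $J_k$.

Now choose $J_k$ inductively, so large that the earlier cubes contribute $o(J_k)$ to $\Phi(k)$ and to the Neumann count for $\frac14\Delta+V$ at $\la=k$. For $\hbar$ close to $1$, the operator $\hbar^2\Delta-W$ still has exactly one negative eigenvalue under either boundary condition. Hence $\N_\hbar(k)\sim56J_k\sim\Phi(k)$, and the stable law fails. By Theorem \ref{main}(a), so does (Osc).\qed

\subsection{Hyperbolic space: proof of Corollary \ref{applications}(3)}
If $a\to\infty$, then (Ric) and (Vol) hold, and Theorem \ref{main}(a),(d) apply. It remains to show that \eqref{weyl} forces $a\to\infty$.

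Suppose that $a(\la_k)$ is bounded. Repeat \S\ref{single} with $G_k=\{|V_k|\le L_k\}$. On $\mathbb H^n$, we have $h<1$ by heat kernel comparison \cite{Ch}, and $h\to0$ as $t\to\infty$. Since $\alpha_k$ is bounded, the rescaled metrics satisfy $h\le1$ for all $t$, and $h\le1-c$ for $t\in[\frac34,1]$.

Jensen's inequality therefore gives $\Theta_k\le\Theta+o(1)$ for all $t\in(0,1)$. For $t\in[\frac34,1)$ it gives $0\le\Theta_k\le(1-c)\Theta+o(1)$. So \eqref{D1} holds as before, and \eqref{D2} and \eqref{D3} hold with $\zeta$ in place of $\zeta^\delta$. Step 5 gives $\zeta=0$, contradicting $\phi(0)=1$.

For $V=d(\cdot,x_0)^\beta$, Laplace's method gives $\Phi(\la)\asymp\la^{(1-1/\beta)n/2}e^{(n-1)\la^{1/\beta}}$. Thus \eqref{E} holds and $a\asymp\la^{1-1/\beta}$, which is bounded when $\beta\le1$.\qed

\subsection{A cusp}\label{cusp}
Let $n\ge2$, and let $M$ have a single end with metric $dr^2+e^{-2r}g_{\rm flat}$. Put $V=r^\beta$ on the end, where $0<\beta<2/(n-1)$.

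The volume is finite, so $\Phi\asymp\la^{n/2}$, and the measures $\mu_\la$ concentrate on compact sets. Hence (Ric), (Vol) and (Osc) hold. However, on functions of $r$ alone the operator is equivalent to $-\partial_r^2+(n-1)^2/4+r^\beta$. This gives $\N(\la)\ge c\la^{1/2+1/\beta}$, so \eqref{weyl} fails.

\section{Examples satisfying the criterion}\label{examples}

\subsection{Pointwise conditions}
\begin{lem}\label{ptwlem}
If \eqref{ptw} holds and $\liminf_{x\to\infty}\theta(x,\rho)>0$, then $(M,g,V)$ is tame and satisfies {\rm(Ric)} and {\rm(Osc)}. If $\theta(x,R\rho)\to1$ for all $R$, then {\rm(Vol)} holds as well.
\end{lem}
\begin{proof}
By Lemma \ref{scale}(iii), $\rho(x)\ge c\,w(x)^{-1/2}$ off a compact set. Put $r_x=c'w(x)^{-1/2}$ with $c'$ small. For large $\la$ and every $x$,
\[
\K(x,20r_x)\le1,\qquad|B_{r_x}(x)|\ge cr_x^n,\qquad\tfrac12\le w/w(x)\le2\ \text{ on }B_{20r_x}(x).
\]
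Off a compact set this follows from the hypotheses. On a compact set it holds because $w\ge\la-C$ there.

By \eqref{locsob} and $\bar w\le w$, inequality \eqref{tame} holds uniformly for $u$ supported in $B_{2r_x}(x)$. Cover $M$ by balls $B_{r_{x_i}}(x_i)$ whose fifths are disjoint. By Bishop--Gromov, their doubles have bounded overlap. Apply the local inequality to $\chi_iu$, with cutoffs satisfying $|\nabla\chi_i|^2\le Cw$. Summing, and using $1/p'<1$, gives \eqref{tame}.

The set $\{U<\ep a\}$ has $\mu_\la$-measure at most $2\ep^{n/2}$. On its complement, $U(x)^{-1/2}\le C_\ep\rho(x)$. So the hypotheses give the three conditions outside a large compact set. On a compact set they are automatic, since $U\to\infty$ uniformly and $V$ is locally bounded.
\end{proof}

Corollary \ref{pointwise} follows from this lemma and Theorem \ref{main}(a).

\subsection{The criterion of Braverman, Dai and Yan}\label{recover}
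The growth scale used in \cite{BDY} is
\[
\tilde a(\la)=\sup\{s\ge0:\sigma(\la+s)\le2\sigma(\la-s)\}.
\]
Their hypothesis is that $(1+K_\delta b_\delta^2)/(\tilde ab_\delta^2)\to0$ for all small $\delta$. Here, at every point $x$ of a region containing $\{V=\la\}$, the injectivity radius is at least $b_\delta(\la)$, and $V$ oscillates by at most $\delta^2\tilde a(\la)$ on $B_{b_\delta}(x)$. The quantity $K_\delta(\la)$ bounds the curvature on these balls, and also includes its first two derivatives.

By Lemma \ref{scale}(ii), $\tilde a\le Ca$. Taking $\la=V(x)$, their hypothesis therefore gives
\[
b_\delta/\rho\to\infty,\qquad\rho^2K_\delta\to0,\qquad\rho^2\sup_{B_{b_\delta}(x)}q_x\le C\delta^2 .
\]
Since $\delta$ is arbitrary, \eqref{ptw} follows. Rauch comparison gives $\theta(x,R\rho)\to1$. So Corollary \ref{pointwise} applies, and the curvature derivatives are not used.

\subsection{Proof of Corollary \ref{applications}(1) and (2)}
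(1) If $\sigma$ is doubling, then $a\asymp\la$ by Lemma \ref{scale}, and \eqref{E} holds. In this case $\bar w\le4\la\le Cw$, and patching \eqref{locsob} at the scale $\la^{-1/2}$ gives \eqref{tame}. In the other two cases, tameness follows from \eqref{globsob}. Conditions (Ric) and (Vol) are trivial on $\R^n$. Under bounded geometry they hold because $U\to\infty$ in probability. Apply Theorem \ref{main}(a),(d).

(2) By Bishop--Gromov, $|B_{r+1}(x_0)|\le C|B_r(x_0)|$ for $r\ge1$. So Lemma \ref{scale}(ii) gives $a(\la)\ge c\la^{1-1/\beta}\to\infty$. Hence $\rho\to0$, and on $B_{R\rho}(x)$
\[
q_x\le CR\rho\,V(x)^{1-1/\beta}=o(\rho^{-2}).
\]
Lemma \ref{ptwlem} gives tameness, (Ric) and (Osc). Lemma \ref{thin} gives (Vol). Apply Theorem \ref{main}(a).\qed

\end{document}
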